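\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{hyperref}
\newcommand{\op}{\llbracket}
\newcommand{\cl}{\rrbracket}
\def\pv#1{\ensuremath{\mathsf{#1}}}
\def\Om#1#2{\ensuremath{\overline{\Omega}_{#1}{\pv{#2}}}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title[Provability vs. validity]{Provability versus validity for
  pseudoidentities of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Almeida and Kl\'\i ma proposed a transfinite scheme for deducing
  pseudoidentities and conjectured that it proves every consequence
  that is valid in finite models. The conjecture was known to fail for
  unary algebras. We show that it fails for semigroups and for
  monoids, already for two ordinary identities in three variables. For
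  semigroups, we also show that no countable ordinal bounds the length
  of proofs, and that provability from finitely many identities is
  $\Pi^1_1$-complete. In the positive direction, the scheme is
  complete for every basis of a locally finite pseudovariety.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Eilenberg's correspondence \cite{Eilenberg} turns many questions about
regular languages into questions about pseudovarieties of finite
semigroups, and Reiterman's theorem \cite{Reiterman} says that these
classes are defined by pseudoidentities. The resulting theory
parallels Birkhoff's theory of varieties, except that it has no
completeness theorem for deductions. No effective finitary calculus
can provide one: the identities that hold in the finite models of a
finite set of identities need not form a recursively enumerable set
\cite{ABR}. In practice, one derives a pseudoidentity from others by
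combining algebraic manipulations with passages to the limit.

Almeida and Kl\'\i ma \cite{AK:proof} made this practice into a proof
scheme. Starting from the substitution instances of a set $\Sigma$ of
pseudoidentities, one alternates transitive closure and topological
closure, transfinitely if necessary. They showed that the scheme is
complete when $\Sigma$ defines a locally finite variety, or a
pseudovariety of groups, of completely simple semigroups, or of
commutative monoids. They obtained further cases from reducibility for
the equation $x=y$, in the sense of \cite{AS}, and conjectured that
the scheme is always complete. Equivalently, every closed fully
invariant congruence on a finitely generated relatively free profinite
algebra should have a profinite quotient. In \cite{AK:unary}, they
found that this fails for unary algebras, and also for closed
congruences on relatively free profinite semigroups if full invariance
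is dropped. To our knowledge, the conjecture has remained open for
semigroups and monoids, which supplied the evidence for it.

This paper settles both cases. We first extend the positive results to
all bases of locally finite pseudovarieties (Theorem~\ref{t:loc-fin}).
We then give two identities whose finite models satisfy a third one
that the scheme cannot prove (Theorem~\ref{t:R}). Finally, we show that
provability of an identity can express countability of an arbitrary
closed subset of the Cantor set. It follows that proofs may have to be
arbitrarily long (Corollary~\ref{c:ordinals}) and that provability from
finitely many identities is $\Pi^1_1$-complete
(Corollary~\ref{c:complexity}).

The underlying obstruction is the familiar map from the Cantor set
onto an interval, a standard source of non-profinite quotients
(cf.~\cite{AK:unary,RS}). The difficulty is to keep the interval from
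collapsing under substitutions. For this we adapt the technique by
which Almeida and Kl\'\i ma separated reducibility from definability
\cite[Sections~5 and~6]{AK:red}. They choose a language so rigid that
its cubes and its unrepeatable factors determine where a substitution
instance of a given operation can occur. Here the rigid words consist
of a header, containing the only cubes, followed by a cube-free word
that encodes a real number. An instance of one of our identities then
either is the intended one or acts beyond the part of the word that
matters. The simulation of rewriting rules by identities, used in the
last section, goes back to Murski\u\i\ \cite{Murskii}.

\section{Preliminaries}
\label{sec:prelims}

We use \cite{Almeida,RS} for pseudovarieties and profinite semigroups
and \cite{CHK} for compact semigroups. Alphabets are finite and
compact spaces are Hausdorff. The free pro-\pv U semigroup, or monoid,
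on $A$ is denoted \Om AU, and its elements are called
\emph{pseudowords}. The term \emph{identity} is reserved for an
equality between words.

Fix an ambient pseudovariety \pv U of semigroups or of monoids. Unless
stated otherwise, it is the pseudovariety \pv S of all finite
semigroups. Let $\Sigma$ be a set of pseudoidentities and let
$\op\Sigma\cl$ be the class of its models in \pv U. Following
\cite{AK:proof}, we define binary relations $\Sigma_\alpha$ on \Om AU.
The relation $\Sigma_0$ consists of the diagonal and of all pairs
\begin{equation}
  \label{eq:basic}
  \bigl(s\,\varphi(u)\,s',\ s\,\varphi(v)\,s'\bigr),
\end{equation}
where $u=v$ or $v=u$ belongs to $\Sigma$, $\varphi$ is a continuous
homomorphism into \Om AU, and $s,s'\in(\Om AU)^1$.\footnote{Allowing
  an arbitrary term as context, with several occurrences of
  $\varphi(u)$, leads to the same relation $\Sigma_1$.} In the monoid
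case, $\varphi$ may erase variables. For each ordinal $\alpha$, the
relation $\Sigma_{2\alpha+1}$ is the transitive closure of
$\Sigma_{2\alpha}$, and $\Sigma_{2\alpha+2}$ is the topological closure
of $\Sigma_{2\alpha+1}$. Unions are taken at limit ordinals. The union
$\tilde\Sigma$ of all these relations is the least closed equivalence
relation containing $\Sigma_0$, and it is a fully invariant congruence.

The pseudoidentity $u=v$ is \emph{provable} from $\Sigma$ if
$(u,v)\in\tilde\Sigma$. Enlarging $A$ makes no difference, since the
new letters can be substituted away. Provable pseudoidentities hold in
$\op\Sigma\cl$. The set $\Sigma$ is \emph{h-strong} within \pv U if the
converse holds over every alphabet, and \pv U is \emph{strong} if every
set is h-strong within it. The conjecture of \cite{AK:proof} is that
all pseudovarieties are strong.

Put $T_A=\Om AU/\tilde\Sigma$. This is a compact semigroup whose finite
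continuous quotients lie in $\op\Sigma\cl$. By Numakura's theorem
\cite{Numakura}, a totally disconnected compact semigroup is profinite.
Hence $\Sigma$ is h-strong if and only if every $T_A$ is totally
disconnected. In general, the connected components of $T_A$ are the
classes of a closed congruence, whose quotient is an $A$-generated
pro-$\op\Sigma\cl$ semigroup.

For a finite or infinite word $w=w_1w_2\cdots$ over $\{a,b\}$, let
$$\nu(w)=\sum_{w_i=b}2^{-i}.$$
If $w$ is finite, then $\nu$ maps all extensions of $w$ into the
interval $I_w=[\nu(w),\nu(w)+2^{-|w|}]$. A \emph{cube} is the third
power of a nonempty word. Let $C\subseteq\{a,b\}^{\mathbb N}$ be a
closed set of cube-free words. No member of $C$ is eventually constant,
so each point of $K=\nu(C)$ has a unique binary expansion. Thus $K$ is
homeomorphic to $C$, it is contained in the open interval
$(\frac18,\frac78)$, and the following hold for every finite word $w$:
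\begin{enumerate}[(K1)]
\item if $w$ is not a prefix of a member of $C$, then $I_w$ is disjoint
  from~$K$;
\item $I_{wab^3}\cup I_{wba^3}$ is an interval disjoint from~$K$.
\end{enumerate}
We write $K^{(\alpha)}$ for the $\alpha$th Cantor--Bendixson derivative
of $K$. The set $K\setminus K^{(\alpha)}$ is always countable.

Let $X$ be the set of infinite words all of whose finite factors occur
in the Prouhet--Thue--Morse word. That word is cube-free
\cite{Lothaire}, uniformly recurrent, and not eventually periodic, and
its set of factors is decidable. So $X$ is a nonempty closed set of
cube-free words without isolated points. Recording the choices made at
the branching nodes of its tree of prefixes gives a computable
homeomorphism between $X$ and $\{a,b\}^{\mathbb N}$.

\section{Locally finite pseudovarieties}
\label{sec:positive}

We begin with a case in which the conjecture is true. In the following
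result, $\Sigma$ need not consist of identities and, if it does, the
variety that it defines need not be locally finite.

\begin{Thm}\label{t:loc-fin}
  Within any pseudovariety of semigroups or monoids, every set of
  pseudoidentities defining a locally finite pseudovariety is h-strong.
\end{Thm}

\begin{proof}
  Let $T=T_A$ and let $\pi:\Om AU\to T$ be the quotient map. Since
  $\op\Sigma\cl$ is locally finite, $T$ has finitely many connected
  components, which are therefore open. In particular, the set $I$ of
  isolated points of $T$ is finite. It suffices to show that $T=I$.

  Suppose not. The quasi-order $\le_{\mathcal J}$ is closed, so the
  compact set $T\setminus I$ has a $\le_{\mathcal J}$-maximal element
  $t$. Every factor of $t$ lies in $I$ or in the $\mathcal J$-class $J$
  of $t$. Let $F$ be the finite set of products of at most four
  elements of $I\cup\pi(A)$. Principal ideals are closed, so $t$ has an
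  open neighborhood $N$, disjoint from $I$, such that every element of
  $F$ which is a factor of an element of $N$ is a factor of~$t$.

  Let $w$ be a nonempty word with $\pi(w)\in N$. Repeatedly remove from
  $w$ the shortest nonempty prefix whose image is not in $I$. This
  gives $w=w_1\cdots w_mr$, where $m\ge1$ and $r$ is empty or
  $\pi(r)\in I$. Each $\pi(w_i)$ belongs to
  $(\pi(A)\cup I\pi(A))\setminus I$, and hence to $J$. The elements
  $\pi(w_iw_{i+1})$ and $\pi(w_mr)$ belong to $F$, so they are factors
  of $t$. As they have a factor in $J$, they also lie in $J$. Compact
  semigroups are stable, whence
  $$\pi(w_i)\mathrel{\mathcal R}\pi(w_iw_{i+1})
  \mathrel{\mathcal L}\pi(w_{i+1})
  \quad\text{and}\quad \pi(w_m)\mathrel{\mathcal R}\pi(w_mr).$$
  Since $\mathcal R$ is a left congruence and $\mathcal L$ is a right
  congruence, we obtain
  $\pi(w_1)\mathrel{\mathcal R}\pi(w)\mathrel{\mathcal L}\pi(w_mr)$.
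  Thus the images of words that lie in $N$ are covered by finitely many
  $\mathcal H$-classes. These classes are closed and the images of
  words are dense, so they cover $N$. It follows that the
  $\mathcal H$-class $H$ of $t$ is a neighborhood of~$t$.

  The set $M=\{u\in(\Om AU)^1:t\pi(u)\in H\}$ is a closed submonoid
  which, by Green's lemma, acts transitively on $H$ by permutations.
  Let $e$ be an idempotent in the minimal ideal of $M$. Then $e$ acts
  as the identity, so the profinite group $eMe$ still acts
  transitively. Hence $H$ is a coset space of a profinite group and is
  zero-dimensional. As $H$ is a closed neighborhood of $t$, the
  component of $t$ in $T$ is $\{t\}$. Components being open, we get
  $t\in I$, a contradiction.
\end{proof}

The remaining sections concern infinite quotients $T_A$, for which the
situation is quite different.

\section{$\mathcal R$-trivial semigroups}
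\label{sec:R}

We need one tool for deriving identities in finite semigroups and
another for showing that they are not provable. The first is a special
case of Newman's lemma \cite{Newman}.

\begin{Lemma}\label{l:newman}
  Let $\{a,b\}^*$ act on the right of a finite set $Q$. Suppose that
  $quv=q$ implies $qu=q$, and that for each $q\in Q$ there are words
  $u,v$ with $qau=qbv$. Then, from each element of $Q$, exactly one
  element fixed by both $a$ and $b$ is reachable.
\end{Lemma}

\begin{proof}
  By the first hypothesis, reachability is a partial order. Its
  terminal elements are the fixed ones, so at least one is reachable
  from each $q$. We prove uniqueness by induction on this order. If $q$
  is not fixed, every fixed element reachable from $q$ is reachable
  from a member of $\{qa,qb\}\setminus\{q\}$. Each such member reaches
  only one. If there are two members, they reach the same one by the
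  second hypothesis.
\end{proof}

Say that \pv U \emph{recognizes prefixes} if all languages $wA^*$, with
$w\in A^+$, are recognized by members of \pv U. This holds for every
pseudovariety of semigroups containing
$\pv K=\op x^\omega y=x^\omega\cl$ and for every pseudovariety of
monoids containing all finite $\mathcal R$-trivial monoids. When
$\Sigma$ consists of identities, we call a pair \eqref{eq:basic}
\emph{elementary} if $s$, $s'$ and the images of the variables under
$\varphi$ are words. A set of reals \emph{separates} two numbers if it
has a point strictly between them.

\begin{Lemma}\label{l:invariant}
  Let \pv U recognize prefixes, let $\Sigma$ be a set of identities,
  and let $K\subseteq[0,1]$ be closed. Suppose that
  $\Phi:A^*\to[0,1]$ has the following properties:
  \begin{enumerate}
  \item\label{item:inv-1} for some $k$ and all $n$, words with a common
    prefix of length $k+n$ have values differing by at most $2^{-n}$;
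  \item\label{item:inv-2} $K$ does not separate $\Phi(u)$ and $\Phi(v)$
    for any elementary pair $(u,v)$.
  \end{enumerate}
  If $u,v$ are words and $(u,v)\in\Sigma_{2\alpha}$, then
  $K^{(\alpha)}$ does not separate $\Phi(u)$ and $\Phi(v)$. In
  particular, $u=v$ is not provable if uncountably many points of $K$
  lie between $\Phi(u)$ and $\Phi(v)$.
\end{Lemma}

\begin{proof}
  By \eqref{item:inv-1}, $\Phi$ is a uniform limit of functions
  depending only on a prefix of bounded length. Each of these factors
  through a member of \pv U, so $\Phi$ extends continuously to \Om AU.
  Let $E_\alpha$ be the set of pairs of pseudowords whose values are
  not separated by $K^{(\alpha)}$. The relations $E_\alpha$ are closed
  and increase with $\alpha$. We show by induction that
  $\Sigma_{2\alpha}\subseteq E_\alpha$.

  Since $\Sigma$ consists of identities, every pair \eqref{eq:basic} is
  a limit of elementary pairs. So \eqref{item:inv-2} gives the case
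  $\alpha=0$. Limit ordinals are immediate. For the successor step, let
  $u_0,\ldots,u_m$ be a sequence in which consecutive terms are related
  by $E_\alpha$. The only points of $K^{(\alpha)}$ that can lie
  strictly between $\Phi(u_0)$ and $\Phi(u_m)$ are the finitely many
  numbers $\Phi(u_i)$. Hence no point of $K^{(\alpha+1)}$ lies there.
  This shows that $\Sigma_{2\alpha+1}\subseteq E_{\alpha+1}$, and
  therefore $\Sigma_{2\alpha+2}\subseteq E_{\alpha+1}$.
\end{proof}

\begin{Thm}\label{t:R}
  Every finite semigroup satisfying the identities
  \begin{align}
    (xy)^4x&=(xy)^4,\label{eq:R}\\
    x^3y^3z\,xy^3x^2&=x^3y^3z\,yx^3y^2\label{eq:link}
  \end{align}
  also satisfies the identity
  \begin{equation}
    x^3y^3z\,x^3(xy)^8=x^3y^3z\,y^3(xy)^8.\label{eq:thesis}
  \end{equation}
  However, \eqref{eq:thesis} is not provable from \eqref{eq:R} and
  \eqref{eq:link} within any pseudovariety of semigroups or monoids
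  that recognizes prefixes.
\end{Thm}

\begin{proof}
  Let $S$ be a finite semigroup satisfying \eqref{eq:R} and
  \eqref{eq:link}, and let $a,b,c\in S$. Put $q_0=a^3b^3c$, and let $Q$
  be the orbit of $q_0$ under right multiplication by words in $a$ and
  $b$. If $q\in Q$ and $quv=q$ with $u,v$ nonempty, then
  $$qu=q(uv)^4u=q(uv)^4=q.$$
  For $q=q_0w$, substituting $cw$ for $z$ in \eqref{eq:link} gives
  $qa\cdot b^3a^2=qb\cdot a^3b^2$. Thus Lemma~\ref{l:newman} applies.
  Let $e=(ab)^8$. Identity \eqref{eq:R} gives $ea=e$ and, with
  $x=y=ab$, also $eab=e$. Hence $eb=e$. So $q_0a^3e$ and $q_0b^3e$ are
  both fixed by $a$ and $b$, and they must be equal. This proves
  \eqref{eq:thesis} in~$S$.

  For the second assertion, take $A=\{a,b,c\}$ and $h=a^3b^3c$. Let $C$
  be the set of all cube-free infinite words over $\{a,b\}$ and let
  $K=\nu(C)$. Since $X\subseteq C$, the set $K$ is uncountable. If a
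  word $u$ starts with $h$, put $\Phi(u)=\nu(w)$, where $w$ is the
  longest word over $\{a,b\}$ such that $hw$ is a prefix of $u$.
  Otherwise, put $\Phi(u)=0$. Condition~\eqref{item:inv-1} of
  Lemma~\ref{l:invariant} holds with $k=|h|$.

  Call a finite word \emph{live} if it is a prefix of $h\xi$ for some
  $\xi\in C$. Suppose that $p$ is not live. Then either $\Phi$ is
  constant on $pA^*$, or $p=hw$ for a word $w$ over $\{a,b\}$ which is
  not a prefix of a member of $C$. In the latter case, $\Phi$ maps
  $pA^*$ into $I_w$. By (K1), condition~\eqref{item:inv-2} therefore
  holds for every pair of words with a common prefix that is not live.
  Moreover, $c$ occurs only once in $h\xi$, so no cube in $h\xi$
  contains it. Hence the only occurrences of cubes in a live word are
  the blocks $a^3$ and $b^3$ of $h$. In particular, a live word
  contains no fourth power of a nonempty word.

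  Consider an elementary pair \eqref{eq:basic}, allowing $\varphi$ to
  erase variables. Suppose first that it comes from \eqref{eq:R}. If
  $\varphi(xy)$ is empty, the two words are equal. Otherwise, their
  common prefix $s\,\varphi(xy)^4$ is not live.

  Suppose next that the pair comes from \eqref{eq:link}. If
  $\varphi(x)$ or $\varphi(y)$ is empty, the two words are again equal.
  So we may assume that both are nonempty and that the common prefix
  $s\,\varphi(x)^3\varphi(y)^3\varphi(z)$ is live. The position of its
  cubes forces $s$ to be empty, $\varphi(x)=a$, and $\varphi(y)=b$. If
  $\varphi(z)$ is empty, neither word starts with $h$, and both have
  value~$0$. Otherwise, $\varphi(z)=cw$ with $w\in\{a,b\}^*$, and the
  two values lie in $I_{wab^3}\cup I_{wba^3}$. By (K2), they are not
  separated by $K$. This establishes condition~\eqref{item:inv-2}.

  Finally, rename $x,y,z$ as $a,b,c$ in \eqref{eq:thesis}. The left
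  side has value less than $\frac18$ and the right side has value at
  least $\frac78$. All of $K$ lies between them, so
  Lemma~\ref{l:invariant} shows that \eqref{eq:thesis} is not provable.
\end{proof}

\begin{Cor}\label{c:strong}
  No pseudovariety of semigroups or monoids that recognizes prefixes is
  strong. In particular, the conjecture of \cite{AK:proof} fails for
  the pseudovarieties of all finite semigroups and of all finite
  monoids.\qed
\end{Cor}

Further examples, for both semigroups and monoids, are the
pseudovarieties \pv R of $\mathcal R$-trivial, \pv A of aperiodic, and,
by duality, \pv L of $\mathcal L$-trivial members. On the other hand,
$\pv J=\pv R\cap\pv L$ is strong, because \Om AJ is countable
\cite{Almeida} and countable compact spaces are totally disconnected.

For monoids, a single identity suffices as hypothesis. Write
\eqref{eq:R} and \eqref{eq:link} in disjoint sets of variables and
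multiply them side by side. The result follows from the two identities,
and each of them is recovered from it by erasing variables.

\section{Transfinite proofs}
\label{sec:transfinite}

From now on, the ambient pseudovariety is \pv S. In the preceding
proof, what prevented a deduction was the uncountability of $C$. We now
vary $C$ and show that this is exactly the obstruction.

\begin{Thm}\label{t:closed}
  Let $C\subseteq\{a,b\}^{\mathbb N}$ be a closed set of cube-free
  words. There are a set $\Sigma$ of identities and an identity
  $\varepsilon$ with the following properties:
  \begin{enumerate}
  \item\label{item:closed-1} every finite semigroup satisfying $\Sigma$
    satisfies $\varepsilon$;
  \item\label{item:closed-2} $\varepsilon$ is provable from $\Sigma$ if
    and only if $C$ is countable;
  \item\label{item:closed-3} if $C^{(\alpha)}\ne\emptyset$, then
    $\varepsilon$ does not belong to $\Sigma_{2\alpha}$.
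  \end{enumerate}
\end{Thm}

\begin{proof}
  Let $B=\{b_1,\ldots,b_m\}$ be an alphabet containing the letters
  $\#$, $a$ and $b$. These three would suffice here, but more will be
  needed in the next section. Put $A=B\cup\{c\}$, with $c\notin B$, and
  $$h=b_1^3\cdots b_m^3\,c.$$
  Choose a set $D\subseteq\{a,b\}^+$ such that $C$ consists of the
  infinite words with no prefix in $D$. We use the letters of $A$ as
  variables, together with two new variables $y$ and $t$. Let $\Sigma$
  consist of the identities
  \begin{align}
    h\,y^3t&=h\,y^3,\label{eq:cube}\\
    h\,ab^3&=h\,ba^3,\label{eq:gap}\\
    h\,\#wt&=h\,\#w\qquad(w\in D),\label{eq:forbid}
  \end{align}
  and let $\varepsilon$ be $h\#a^3=h\#b^3$. Since $c$ occurs once in
  each side, substituting $cv$ for $c$ allows us to insert any
  pseudoword $v$ after $h$ in the identities of~$\Sigma$.

  To prove \eqref{item:closed-1}, evaluate the letters of $A$ in a
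  finite model of $\Sigma$, and let $Q$ be the orbit of $q_0=h\#$ under
  right multiplication by words in $a$ and $b$. If $quv=q$ with $u$
  nonempty, then $qu=q(uv)^3u=q(uv)^3=q$ by \eqref{eq:cube}. The second
  hypothesis of Lemma~\ref{l:newman} follows from \eqref{eq:gap}. By
  \eqref{eq:cube}, both $q_0a^3$ and $q_0b^3$ are fixed, so they are
  equal.

  Next, suppose that $C$ is countable, and let $\pi:\Om AS\to T_A$ be
  the quotient map. Let $Y$ be the compact set of pseudowords over
  $\{a,b\}$ that are not words. The finite prefixes of a member of $Y$
  determine an infinite word, and this defines a continuous surjection
  $Y\to\{a,b\}^{\mathbb N}$. If $u,v\in Y$ have the same image then, by
  compactness, they have a common prefix in $Y$. Every member of $Y$
  has an idempotent factor \cite{Almeida}, so $u$ and $v$ have a common
  prefix $we$ with $e$ idempotent. By \eqref{eq:cube}, we get
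  $\pi(h\#u)=\pi(h\#we)=\pi(h\#v)$. Therefore, $u\mapsto\pi(h\#u)$
  induces a continuous map
  $$\theta:\{a,b\}^{\mathbb N}\to T_A.$$
  By \eqref{eq:cube} and \eqref{eq:gap}, we have
  $\theta(wabbb\cdots)=\theta(wbaaa\cdots)$ for every finite word $w$.
  Hence $\theta$ factors continuously through
  $\nu:\{a,b\}^{\mathbb N}\to[0,1]$, and its image is connected. By
  \eqref{eq:forbid}, $\theta$ is constant on $w\{a,b\}^{\mathbb N}$ for
  each $w\in D$. These countably many sets cover the complement of $C$,
  so the image of $\theta$ is countable. A countable connected compact
  space has only one point. Thus
  $$\pi(h\#a^3)=\theta(aaa\cdots)=\theta(bbb\cdots)=\pi(h\#b^3),$$
  which means that $\varepsilon$ is provable.

  For the remaining assertions, we may assume that $C$ is nonempty. Put
  $K=\nu(C)$. If $u$ starts with $h\#$, let $\Phi(u)=\nu(w)$, where $w$
  is the longest word over $\{a,b\}$ such that $h\#w$ is a prefix of
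  $u$. Otherwise, let $\Phi(u)=0$. Condition~\eqref{item:inv-1} of
  Lemma~\ref{l:invariant} is clear. Call a word live if it is a prefix
  of $h\#\xi$ for some $\xi\in C$. As in the proof of
  Theorem~\ref{t:R}, condition~\eqref{item:inv-2} holds for every pair
  of words with a common prefix that is not live. The only occurrences
  of cubes in a live word are the $m$ blocks $b_i^3$ of~$h$.

  Both words of an elementary pair start with $s\,\varphi(h)$, which we
  may assume to be live. This prefix contains $m$ consecutive cubes.
  Hence $s$ is empty, $\varphi$ fixes every letter of $B$, and
  $\varphi(h)=hv$, where $v$ is empty or belongs to $\#\{a,b\}^*$. For
  \eqref{eq:cube} and \eqref{eq:forbid}, the respective common prefixes
  $hv\,\varphi(y)^3$ and $hv\#w$ are not live. For \eqref{eq:gap}, both
  values are $0$ if $v$ is empty, and otherwise (K2) applies. So
  Lemma~\ref{l:invariant} is applicable. The two sides of $\varepsilon$
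  have values $0$ and $\frac78$, with all of $K$ between them. This
  gives \eqref{item:closed-3} and completes the proof of
  \eqref{item:closed-2}.
\end{proof}

\begin{Cor}\label{c:ordinals}
  For every countable ordinal $\alpha$, there are a set $\Sigma$ of
  identities and an identity which is provable from $\Sigma$ but does
  not belong to~$\Sigma_\alpha$.
\end{Cor}

\begin{proof}
  The Cantor set $X$ contains a closed subset $C$ homeomorphic to the
  ordinal $\omega^\alpha+1$. This set is countable and
  $C^{(\alpha)}\ne\emptyset$. Apply Theorem~\ref{t:closed} and note that
  $\Sigma_\alpha\subseteq\Sigma_{2\alpha}$.
\end{proof}

The restriction to countable ordinals is necessary. Indeed, a strictly
increasing well-ordered chain of closed subsets of a compact metric
space is countable, so the relations $\Sigma_\alpha$ stabilize at a
countable stage.

\section{Finite sets of identities}
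\label{sec:finite}

A set $C\subseteq\{a,b\}^{\mathbb N}$ is \emph{effectively closed} if
some algorithm enumerates a set of finite words such that $C$ consists
of the infinite words with no prefix in that set. For such $C$, we
replace the identities \eqref{eq:forbid} by finitely many identities
simulating a machine. The point requiring care is that $\Phi$ must also
be defined, continuously, on words that do not arise in any
computation.

\begin{Thm}\label{t:finite}
  If the set $C$ in Theorem~\ref{t:closed} is effectively closed, then
  $\Sigma$ may be chosen finite. Moreover, $\Sigma$ and $\varepsilon$
  can be computed from an algorithm describing~$C$.
\end{Thm}

\begin{proof}
  Let $D$ consist of the words $w$ of length at least $2$ such that the
  given algorithm outputs a prefix of $w$ within $|w|$ steps. Then $C$
  is the set of infinite words with no prefix in $D$, and we can
  construct a deterministic linear bounded automaton $\mathcal M$
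  accepting $D$. We adopt the following conventions. Each cell carries
  a read-only input letter and a work symbol, initially a blank. The
  head starts on the last cell. A step depends on the state, on the
  contents of the scanned cell, and on whether that cell is first or
  last. It writes a nonblank symbol and moves the head to an adjacent
  cell. The machine accepts by reaching the last cell in the accepting
  state, from which no step is possible.

  Let $B$ be the disjoint union of $\{\#,a,b\}$ and four sets $B_0$,
  $B_L$, $B_H$, $B_R$, whose letters describe cells. Those of $B_0$
  describe blank cells to the left of the head. Those of $B_L$ and
  $B_R$ describe nonblank cells to its left and right, respectively.
  Those of $B_H$ describe the scanned cell together with the state.
  Letters of $B_H\cup B_R$ also record whether the cell is the last
  one, in which case they are called \emph{closing}. The \emph{input}
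  of a word over $B$ is obtained by erasing $\#$, keeping $a$ and $b$,
  and replacing each other letter by the input letter of its cell.

  A word is \emph{admissible} if it is empty, or it starts with $\#$
  and all its factors of length $2$ are allowed by the following table.
  $$\begin{array}{l|l}
    \text{first letter}&\text{second letter}\\ \hline
    \#\text{ or in }B_0&\text{in }B_0\cup B_L\cup B_H\cup\{a,b\}\\
    \text{in }B_L&\text{in }B_L\cup B_H\\
    \text{in }B_H\cup B_R\text{, not closing}&\text{in }B_R\\
    \text{closing, or in }\{a,b\}&\text{in }\{a,b\}
  \end{array}$$
  An admissible word has at most one closing letter. A
  \emph{configuration} is an admissible word ending with a closing
  letter. The steps of $\mathcal M$ define a partial successor function
  on configurations, which preserves the input. Call a configuration
  \emph{genuine} if it is connected to an initial configuration by
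  forward and backward steps, and \emph{spurious} otherwise. Two
  configurations connected in this way have a common forward iterate.
  Hence a genuine accepting configuration is reached from the initial
  one, and its input lies in $D$. This observation is the one used by
  Post \cite{Post}.

  We introduce three kinds of \emph{rules} $(\ell,r)$. In the first
  two, $\beta\in\{\#\}\cup B_0$ and $d,d'\in\{a,b\}$. The letter
  $d_0\in B_0$ has input $d$, and $d_1\in B_H$ is the closing letter
  with input $d$, blank work symbol, and initial state.
  \begin{enumerate}[(R1)]
  \item The pairs $(\beta\,d\,d',\ \beta\,d_0\,d')$.
  \item The pairs $(\beta\,d_0\,d',\ \beta\,d_1\,d')$.
  \item The pairs $(\ell,r)$, where $\ell$ is a factor of length $4$ of
    an admissible word and $r$ results from a step of $\mathcal M$
    affecting the two middle letters.
  \end{enumerate}
  The two sides of a rule have the same length, the same input, and the
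  same first and last letters, and all their factors of length $2$ are
  allowed. Define $A$, $h$ and $\varepsilon$ as in the proof of
  Theorem~\ref{t:closed}. Let $\Sigma$ consist of \eqref{eq:cube},
  \eqref{eq:gap}, and the identities
  \begin{equation}
    \label{eq:machine}
    h\,\ell=h\,r,\qquad h\,f\,t=h\,f,
  \end{equation}
  where $(\ell,r)$ is a rule and $f\in B_H$ is a closing letter with
  the accepting state.

  The proof of \eqref{item:closed-1} used only \eqref{eq:cube} and
  \eqref{eq:gap}, and so did the construction of $\theta$. Let $w\in D$
  and $u\in Y$. Since $u$ starts with $a$ or $b$, the rules (R1) and
  (R2) transform $\#wu$ into $vu$, where $v$ is the initial
  configuration on $w$. The rules (R3) then replace $v$ by an accepting
  configuration $v'$, and the second identity in \eqref{eq:machine}
  gives $\pi(h\#wu)=\pi(hv')$. Thus $\theta$ is again constant on
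  $w\{a,b\}^{\mathbb N}$. As before, $\varepsilon$ is provable when $C$
  is countable.

  It remains to apply Lemma~\ref{l:invariant} with $K=\nu(C)$, where
  $C$ is nonempty. Put $\Phi(u)=0$ if $u$ does not start with $h$.
  Otherwise, let $v$ be the longest admissible word such that $hv$ is a
  prefix of $u$. If $v$ starts with a spurious configuration, let $w$
  be the input of that configuration. If not, let $w$ be the input of
  $v$. Put $\Phi(u)=\nu(w)$.

  Call a word \emph{regular} if it is admissible and does not start
  with a spurious configuration. If $v$ is not regular, then $\Phi$ is
  constant on $hvA^*$. If $v$ is regular with input $w$, then $\Phi$
  maps $hvA^*$ into $I_w$. This gives condition~\eqref{item:inv-1} of
  Lemma~\ref{l:invariant}, with $k=|h|+1$. Now call a word live if it
  is a prefix of $h$, or is of the form $hv$, where $v$ is regular and
  its input is a prefix of a member of $C$. By (K1),
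  condition~\eqref{item:inv-2} holds for pairs of words with a common
  prefix that is not live. A cube in an admissible word cannot contain
  $\#$, and so it yields a cube in the input. Hence the only
  occurrences of cubes in a live word are again the blocks $b_i^3$
  of~$h$.

  We may therefore restrict attention to elementary pairs in which $s$
  is empty, $\varphi$ fixes $B$, and $\varphi(h)=hv$ is live. For
  \eqref{eq:cube}, the common prefix $hv\,\varphi(y)^3$ is not live.
  For the second identity in \eqref{eq:machine}, the common prefix
  $hvf$ is not live either. Indeed, if $vf$ is regular, then it is a
  genuine accepting configuration, and its input belongs to $D$. For
  \eqref{eq:gap}, either neither of $va$ and $vb$ is admissible, and
  the two values coincide, or both $vab^3$ and $vba^3$ are regular, and
  (K2) applies.

  Finally, consider the pair $(hv\ell s',hvrs')$ given by a rule
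  $(\ell,r)$. If $v$ followed by the common first letter of $\ell$ and
  $r$ is not admissible, the two values coincide. Otherwise, the
  longest admissible prefixes of $v\ell s'$ and $vrs'$ are $v\ell s''$
  and $vrs''$, for the same prefix $s''$ of $s'$, and they have the
  same input. In case (R1), neither contains a closing letter. In case
  (R2), the first contains none and the second starts with an initial
  configuration, because $\beta$ can only be preceded by $\#$ and
  letters of $B_0$. In case (R3), either neither contains a closing
  letter, or they start with a configuration and its successor, which
  are both genuine or both spurious and have the same input. In each
  case, the two values of $\Phi$ are equal.

  Thus Lemma~\ref{l:invariant} applies. The two sides of $\varepsilon$
  still have values $0$ and $\frac78$, which yields
  \eqref{item:closed-3} and the rest of \eqref{item:closed-2}.
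\end{proof}

We use two known facts about effectively closed subsets of
$\{a,b\}^{\mathbb N}$. Deciding, from a describing algorithm, whether
such a set is countable is a $\Pi^1_1$-complete problem \cite{CR}. For
every recursive ordinal $\alpha$, there is a countable effectively
closed set whose $\alpha$th derivative is nonempty \cite{CCSSW}. The
computable homeomorphism of Section~\ref{sec:prelims} transfers both
facts to subsets of~$X$.

\begin{Cor}\label{c:complexity}
  The problem of deciding whether a semigroup identity is provable from
  a finite set of identities is $\Pi^1_1$-complete. It remains
  $\Pi^1_1$-hard when the identity is known to hold in all finite
  models of the set. Furthermore, if the ordinal $\alpha$ in
  Corollary~\ref{c:ordinals} is recursive, then $\Sigma$ may be chosen
  finite.
\end{Cor}

\begin{proof}
  Hardness and the last assertion follow from Theorem~\ref{t:finite}
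  and the facts just quoted. For the upper bound, apply Urysohn's lemma
  to $T_A$. It shows that an identity $u=v$ is not provable if and only
  if there is a function $A^+\to[0,1]$ which is uniformly continuous
  for the profinite metric, takes equal values on the two words of
  every elementary pair, and takes different values at $u$ and $v$.
  These are arithmetical conditions on the function, so
  non-provability is a $\Sigma^1_1$ property.
\end{proof}

By contrast, validity of an identity in the finite models of a finite
set of identities is a $\Pi^0_1$ property, since one can search for a
finite counterexample.

Our negative results all rely on an ambient pseudovariety that
recognizes prefixes or, dually, suffixes. They do not decide whether
the pseudovariety of all finite completely regular semigroups is
strong.

\end{document}
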